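# Stability and convergence of the hierarchical Poincaré–Steklov method for the Helmholtz equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The hierarchical Poincaré–Steklov method solves the variable coefficient Helmholtz equation by Chebyshev collocation on small boxes, which are then merged through their impedance-to-impedance maps. We prove that this discretization, in its corner-free form on uniform meshes, is stable and convergent in every dimension. The bounds are explicit in the frequency $k$, the leaf size $h$ and the degree $p$. For non-trapping Lipschitz media, if $kh/p$ is small and $p\ge 2+\log k$, then every matrix inverted by the solver is nonsingular and the error is small uniformly in $k$. The method is therefore free of the pollution effect. The main step is a resolvent estimate for multidomain Chebyshev collocation in the unweighted $L^2$ norm, uniform in the degree and in the number of subdomains.

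## 1. Introduction and statement of results

This article gives a stability and error analysis of the hierarchical Poincaré–Steklov (HPS) method for time-harmonic waves in variable media. The method divides a rectangular domain into small boxes, discretizes the equation on each by Chebyshev collocation, and merges the boxes in pairs to build a direct solver [Ma]. Gillman, Barnett and Martinsson [GBM] proposed merging impedance-to-impedance (ItI) maps, which avoids artificial resonances. We study the version of [GG, BGH, LBBG], in which the corner nodes of each box are discarded.

Computations with the method rest on two observations: the leaf and merge matrices are invertible, and a fixed number of points per wavelength appears to give a fixed accuracy as the frequency grows [GBM, BGH, LBBG]. Beck, Canzani and Marzuola [BCM] addressed the first at the level of the differential equation. They proved that the exact merge operator of two squares is invertible for non-trapping potentials, and bounded its inverse when the potentials on the two squares are close. Sharp bounds on exact ItI maps arising in overlapping decompositions are given in [LS]. These results do not concern the matrices that the solver forms. To our knowledge, neither observation has been proved for the discrete method.

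For Galerkin $hp$ finite elements, the absence of pollution when $kh/p$ is small and $p\gtrsim\log k$ goes back to Melenk and Sauter [MS]; see [LSW, BCFM, GMS] for variable coefficients. Those proofs use a Gårding inequality and Galerkin orthogonality, neither of which is available here. The classical energy estimates for Chebyshev collocation [CHQZ] use a weight that is singular on every interface. Multidomain collocation has been studied for coercive problems [Fu, QS], and HPS time stepping for the heat equation in [CABM], but these works give no estimates at high frequency.

### 1.1. Set-up of the problem and statement of results

Let $d\ge2$, and let $\Omega\subset\mathbb R^d$ be a rectangular box with longest side $1$, divided into cubes of side $h$ called *leaves*. Fix a binary tree of rectangular boxes with root $\Omega$, in which each box other than a leaf is the union of two children with a common face. We write $\ell$ for the longest side of a box $B$ of the tree, and assume that its shortest side is at least $\ell/a$.

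Let $V$ be a real Lipschitz function on $\mathbb R^d$ with $|V|+|\nabla V|\le V_0$. For $k>0$ put $P=-\Delta-k^2V$ and consider
$$Pu=f\ \text{ in }B,\qquad (\partial_\nu+ik)u=g\ \text{ on }\partial B. \tag{1.1}$$
For $L^2$ data there is a unique solution in $H^1(B)$, by unique continuation and the Fredholm alternative (see [GBM, Proposition 2.1]). Let $M\ge1$ be such that, on every box of the tree,
$$k\|u\|_{L^2(B)}\le M\ell\,\|f\|_{L^2(B)}\qquad\text{whenever } g=0 .\tag{1.2}$$
Our theorems hold for every such $V$, with the dependence on $M$ displayed. The following condition, which is that of [BCM] imposed on each box, makes $M$ independent of $k$ and of the tree (Lemma 2.1).

**Assumption 1** (non-trapping). There is $c_*>0$ such that each box $B$ of the tree has a point $x_B\in\overline B$ with $2V+(x-x_B)\cdot\nabla V\ge c_*$ almost everywhere in $B$.

We now describe the discretization. Let $p\ge2$, $\theta_j=j\pi/p$ and $x_j=\cos\theta_j$ for $0\le j\le p$. Each leaf carries the rescaled tensor product of these points. A node is an *interior node* if none of its indices is $0$ or $p$, and a *face node* if exactly one is. The other nodes are discarded.

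A *grid line* is a line through interior nodes, parallel to an axis. Values at the nodes define on each grid line a piecewise polynomial of degree $p$. We call them a *grid function* if all these piecewise polynomials are $C^1$. Derivatives of a grid function are taken along grid lines. The discrete problem on $B$ is to find a grid function $u_h$ with
$$Pu_h=f\ \text{ at the interior nodes},\qquad(\partial_\nu+ik)u_h=g\ \text{ at the face nodes on }\partial B.\tag{1.3}$$
The $C^1$ condition says that the incoming impedance data of a leaf are minus the outgoing data of its neighbor. So (1.3) is the system of [BGH, LBBG], with $p+1$ points per direction and impedance parameter $k$.

To compare $u_h$ with $u$, let $l_1,\dots,l_{p-1}$ be the Lagrange polynomials of degree $p-2$ for $x_1,\dots,x_{p-1}$. The weights $\omega_j=\int_{-1}^1l_j$ are positive. Divide $[-1,1]$ into consecutive *cells* of lengths $\omega_j$, ordered like the nodes, and take tensor products. This identifies values at interior nodes with step functions on $B$, and values at boundary face nodes with step functions on $\partial B$. Their $L^2$ norms are the natural quadrature norms. We write $\mathcal N u$ for the step function of nodal values of $u$, and $E$ for averaging over cells.

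Throughout, $C$ and $c$ are positive constants depending only on $d$, $a$ and $V_0$. We set
$$\delta=\frac hp,\qquad \eta=(k\delta)^{1/4}+k\,(C_0k\delta)^{p-1},$$
where $C_0$ is such a constant, fixed in Section 2.

**Theorem 1.1.** *There is $c_0>0$, depending only on $d,a,V_0$, such that the following holds for all $k>0$ and $p\ge2$. If $M\eta\le c_0$, then (1.3) is uniquely solvable on every box $B$ of the tree, and*
$$k\|u_h\|_{L^2(B)}\le CM\ell\Big(\|f\|_{L^2(B)}+(k+\ell^{-1})^{1/2}\|g\|_{L^2(\partial B)}\Big).$$

In particular, every leaf matrix is invertible, and every box has a discrete ItI map $g\mapsto(\partial_\nu-ik)u_h$, where $f=0$. Suppose that $B$ has children $B_1,B_2$ with common face $A$. Let $R_j$ be the block of the discrete ItI map of $B_j$ taking data on $A$ to data on $A$. To merge the children, the solver forms $W_h=(I-R_1R_2)^{-1}$.

**Theorem 1.2.** *If $M\eta\le c_0$, then every merge matrix $I-R_1R_2$ is invertible, and*
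$$\|W_h\|_{L^2(A)\to L^2(A)}\le CM\,k\ell\,\Big(\frac{p^2}{kh}\Big)^3 .$$

The merge formulas are block elimination for (1.3). The solver therefore runs to completion and returns $u_h$, whose error we now bound.

**Theorem 1.3.** *Let $k\ge1$ and $M\eta\le c_0$, and let $u$ solve (1.1) on $\Omega$.*

*(a) If $f,g$ are any $L^2$ data and $u_h$ has data $Ef,Eg$, then*
$$k\|u-u_h\|_{L^2(\Omega)}\le CM^2\eta\,\big(\|f\|_{L^2(\Omega)}+k^{1/2}\|g\|_{L^2(\partial\Omega)}\big).$$

*(b) If $u$ extends to a solution of $Pu=0$ in $\Omega'=\{x:\operatorname{dist}(x,\Omega)<1\}$ and $u_h$ has data $0,\mathcal Ng$, then*
$$\|u-u_h\|_{L^2(\Omega)}\le CM\eta\,\|u\|_{L^2(\Omega')}.$$

*(c) If $u\in C^{p+1}(\overline\Omega)$ and $u_h$ has data $\mathcal Nf,\mathcal Ng$, then*
$$k\|\mathcal Nu-u_h\|_{L^2(\Omega)}\le CM\,(C\delta)^{p-1}\max_j\|\partial_j^{p+1}u\|_{L^\infty(\Omega)} .$$

### 1.2. Application to high frequency scattering

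Part (b) applies to the total field of a scattering problem, and part (c) gives the spectral accuracy of the method for smooth solutions. If $k\ge1$, $k\delta\le\tau$, $C_0\tau\le1/e$ and $p\ge2+\log k$, then $\eta\le\tau^{1/4}+C_0\tau$. This gives the following.

**Corollary 1.4** (no pollution). *Suppose that Assumption 1 holds, and let $\varepsilon>0$. There is $\tau>0$, depending only on $\varepsilon,d,a,V_0,c_*$, with the following property. If $k\ge1$,*
$$kh/p\le\tau\qquad\text{and}\qquad p\ge2+\log k,$$
*then all leaf and merge matrices are invertible, and the errors in Theorem 1.3(a) and (b) satisfy*
$$k\|u-u_h\|_{L^2(\Omega)}\le\varepsilon\big(\|f\|+k^{1/2}\|g\|\big),\qquad \|u-u_h\|_{L^2(\Omega)}\le\varepsilon\|u\|_{L^2(\Omega')},$$
*respectively.*

Thus $O(k^d)$ unknowns suffice for a prescribed accuracy. With $p$ and $kh$ both comparable to $\log k$, every merge satisfies $\|W_h\|=O(k\log^3k)$.

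**Outline of the paper.** Section 2 reduces the theorems to an estimate for a coercive discrete problem and a frequency splitting of the exact solution. The first is proved in Section 3 and the second in Section 4. Section 5 discusses the scope of the results.

## 2. Discussion of the estimates for the discrete problem

Fix a box $B$ and rescale it so that $\ell=1$. This replaces $k,h$ by $k\ell,h/\ell$, preserves $k\delta$, and does not increase $V_0$ or $\eta$. We may assume that $k\delta$ is small. Put
$$\sigma=1+k,\qquad\Lambda^2=k\sigma,\qquad\mu=p^2/h .$$
Then $\max(1,\Lambda)\le\sigma$, $\max(1,k)\le\mu$ and $(\Lambda\delta)^{1/2}\le2\eta$. Unmarked norms are $L^2$ norms or operator norms.

Let $\mathcal Y=L^2(B)\oplus L^2(\partial B)$, and let $\mathcal Y_h$ be its subspace of step functions. For a function $u$ we write
$$\mathbf u=(u,\ \sigma^{-1/2}u|_{\partial B}),\qquad \mathcal Pu=(Pu,\ \sigma^{1/2}(\partial_\nu+ik)u).$$
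For a grid function, $\mathbf u_h$ and $\mathcal P_hu_h$ are the corresponding elements of $\mathcal Y_h$. The trace inequality gives
$$\|\mathbf u\|\le C(\|u\|+\sigma^{-1}\|\nabla u\|).\tag{2.1}$$

We first record the estimates for the exact problem. The last assertion is the standard multiplier estimate of [Me, GPS, BCM].

**Lemma 2.1.** *If $\mathcal Pu=F\in\mathcal Y$, then $u=u_0+u_1$, where $u_1\in H^2(B)$, $(\partial_\nu+ik)u_1=0$, and*
$$\Lambda^2\|\mathbf u_0\|+\|Pu_1\|\le C\|F\|,\qquad k\|u_1\|+k\sigma^{-1}\|\nabla u_1\|+k\|\mathbf u\|\le CM\|F\|.$$
*Under Assumption 1, (1.2) holds with $M$ depending only on $d,a,V_0,c_*$.*

*Proof.* Write $F=(f,\sigma^{1/2}g)$, and let $u_0$ solve $(-\Delta+\Lambda^2)u_0=f$, $(\partial_\nu+ik)u_0=g$. The real part of the energy identity and (2.1) give $\Lambda^2\|\mathbf u_0\|\le C\|F\|$. Then $Pu_1=(\Lambda^2+k^2V)u_0$, and the other bounds follow from (1.2), the energy identity for $u_1$, and (2.1).

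If $B=\prod(0,\ell_j)$ and $\phi=\sum(x_j^2/\ell_j-x_j)$, then $e^{ik\phi}u_1$ has zero Neumann data and its Laplacian is in $L^2$. Expanding in cosines shows that $u_1\in H^2(B)$.

For the last assertion let $g=0$. Move $x_B$ slightly into $B$, at the cost of halving $c_*$, and take it as the origin. Then $x\cdot\nu\ge c'>0$ on $\partial B$. Integration by parts gives
$$\operatorname{Re}\int_Bf\,\big(2x\cdot\nabla\bar u+(d-2)\bar u\big)=k^2\int_B(2V+x\cdot\nabla V)|u|^2+\int_{\partial B}\Big((x\cdot\nu)(|\nabla u|^2-k^2V|u|^2)+2\operatorname{Re}(iku\,x\cdot\nabla\bar u)\Big).$$
Hence $k^2\|u\|^2\le C'k^2\|u\|_{\partial B}^2+C'\|f\|(\|\nabla u\|+\|u\|)$, where $C'$ may depend on $c_*$. The energy identity gives
$$k\|u\|_{\partial B}^2\le\|f\|\|u\|,\qquad\|\nabla u\|^2\le V_0k^2\|u\|^2+\|f\|\|u\|.$$
These prove (1.2) for $k$ bounded below. For small $k$, combine the last two bounds with $\|u\|^2\le C(\|\nabla u\|^2+\|u\|_{\partial B}^2)$. ∎

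Next consider the coercive problem $(-\Delta+\Lambda^2)u=f$, $\partial_\nu u=g$. Let $\mathcal G$ be its solution operator $(f,\sigma^{1/2}g)\mapsto\mathbf u$. Let $\mathcal G_h$ be the solution operator of its discretization as in (1.3). The following is our main estimate.

**Proposition 2.2.** *The operator $\mathcal G_h$ is well defined, and*
$$\|\mathcal G_h\|\le C\Lambda^{-2},\qquad\|\mathcal G_hE-\mathcal G\|\le C(\Lambda\delta)^{1/2}\Lambda^{-2}.$$

We also need two facts about piecewise polynomials. On a grid line, the endpoints of the leaves are called *mesh points*, and the intervals between them *elements*.

**Lemma 2.3.** *Let $u$ be a continuous piecewise polynomial of degree $p$ on a grid line, with vector of values $\mathsf u$ at the mesh points. At each mesh point, add the outward derivatives from the adjacent elements. The resulting vector is*
$$\mathsf M_\infty\mathsf u+\Gamma\mathcal Nu,$$
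*where $\mathsf M_\infty$ is real symmetric, $c\mu\le\mathsf M_\infty\le C\mu$, and $\|\Gamma\|\le C\mu^{3/2}$. The one-sided derivatives at mesh points have $\ell^2$ norm at most $C(\mu|\mathsf u|+\mu^{3/2}\|\mathcal Nu\|)$. If $\mathcal Nu=0$, then $\|\mathcal Nu''\|\le C\mu^{3/2}|\mathsf u|$. The last two bounds hold on each element separately.*

Adding $ik$ to the two end entries of the diagonal of $\mathsf M_\infty$ leaves a matrix whose inverse has norm at most $C/\mu$. So a grid function is freely and uniquely determined by its values at interior nodes and its impedance data, or its Neumann data. In particular, (1.3) is a square system.

**Lemma 2.4.** *For $v\in C^{p+1}(\overline B)$ put $[v]^2=\sum_Kh^d\max_j\sup_K|\partial_j^{p+1}v|^2$, the sum being over the leaves. There is a grid function $v_h$ with*
$$\|\mathcal P_hv_h-\mathcal N\mathcal Pv\|+\Lambda^2\|\mathbf v_h-\mathcal N\mathbf v\|\le(C\delta)^{p-1}[v].$$

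The last ingredient splits the solution into a part that is large but very smooth, and a part that obeys the bounds of the coercive problem.

**Proposition 2.5.** *Let $k\ge1$. Suppose that either*

*(i) $\mathcal Pu=F\in\mathcal Y$, and $N=M\|F\|$; or*

*(ii) $B=\Omega$, $Pu=0$ in $\Omega'$, and $N=k\|u\|_{L^2(\Omega')}$.*

*Then $u=v+w$ on $B$, where $v$ is smooth and*
$$[v]\le(Ck)^pN,\qquad\|\mathcal N\mathbf v-\mathbf v\|\le C\delta N,\qquad\|\mathcal Pw\|+\Lambda^2\|\mathbf w\|\le CN.$$
*Moreover, $\|\mathcal N\mathcal Pv-\mathcal Pv\|\le Ck\delta N$ in case (i), and $\|\mathcal N\mathcal Pw-\mathcal Pw\|\le C(k\delta)^{1/2}N$ in case (ii).*

We now prove the theorems using these statements.

*Proof of Theorems 1.1 and 1.3.* Given $F\in\mathcal Y$, let $\mathcal Pu=F$ and $N=M\|F\|$. If $k\ge1$, split $u$ by Proposition 2.5(i). If $k<1$, take $v=0$ and $w=u$, which satisfy the same bounds by Lemma 2.1.

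Let $\mathcal Q$ be multiplication by $(\Lambda^2+k^2V,-i\Lambda^2)$ on $\mathcal Y$, and define $\mathcal Q_h$ with $\mathcal NV$ in place of $V$. Every point of a cell lies within $C\delta$ of its node (Section 3.1). Hence $\|\mathcal Q-\mathcal Q_h\|\le Ck^2\delta\le C\eta\Lambda^2$.

With $H=\mathcal Pw+\mathcal Q\mathbf w$ we have $\mathbf w=\mathcal GH$ and $\|H\|\le CN$. Let $w_h$ solve the discrete coercive problem with data $EH$, so that $\mathbf w_h=\mathcal G_hEH$. Since $E$ commutes with $\mathcal Q_h$,
$$\mathcal P_hw_h-E\mathcal Pw=E\big((\mathcal Q-\mathcal Q_h)\mathbf w+\mathcal Q_h(\mathbf w-\mathbf w_h)\big).$$
Proposition 2.2 therefore gives
$$\|\mathcal P_hw_h-E\mathcal Pw\|+\Lambda^2\|\mathbf w_h-\mathbf w\|\le C\eta N .$$

Let $v_h$ be given by Lemma 2.4. Its error is at most $(C\delta)^{p-1}(Ck)^pN$, and we fix $C_0$ so that this is at most $C\eta N$. Then $u_h'=v_h+w_h$ satisfies
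$$\|\mathcal P_hu_h'-\mathcal N\mathcal Pv-E\mathcal Pw\|+k\|\mathbf u_h'-\mathbf u\|\le C\eta N.\tag{2.2}$$
Since $\mathcal N\mathcal Pv+E\mathcal Pw-EF=E(\mathcal N\mathcal Pv-\mathcal Pv)$, we obtain
$$\|\mathcal P_hu_h'-EF\|\le CM\eta\|F\|,\qquad k\|\mathbf u_h'\|\le CM\|F\|.\tag{2.3}$$

Choose $c_0$ so that the first bound is at most $\frac12\|F\|$. The range of $\mathcal P_h$ then comes within $\frac12\|F\|$ of every $F\in\mathcal Y_h$, so it is all of $\mathcal Y_h$. As the system is square, $\mathcal P_h$ is invertible. By (2.3), the norm $\mathsf n$ of the solution map $F\mapsto\mathbf u_h$ satisfies $\mathsf n\le CM/k+\mathsf n/2$. Hence
$$k\|\mathbf u_h\|\le CM\|\mathcal P_hu_h\|\quad\text{for every grid function }u_h.\tag{2.4}$$
Undoing the rescaling gives Theorem 1.1.

For Theorem 1.3(a), apply (2.4) to $u_h-u_h'$ and use (2.2) and (2.3). For (b), use Proposition 2.5(ii). Estimate (2.2) holds as before, and now $\|\mathcal P_hu_h'-\mathcal N\mathcal Pu\|\le C\eta N$. So (2.4) gives $k\|\mathbf u_h-\mathbf u\|\le CM\eta N$. Part (c) follows from (2.4) and Lemma 2.4 with $v=u$. ∎

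*Proof of Theorem 1.2.* As in [BCM], we glue two solutions. Given discrete data $f_2$ on $A$, put $\gamma=(I-R_1R_2)f_2$. Let $u_1,u_2$ be the discrete solutions on $B_1,B_2$ with impedance data $-R_2f_2$ and $f_2$ on $A$, all other data being zero. If $\partial$ is the normal derivative pointing out of $B_1$, then on $A$
$$(\partial+ik)(u_1-u_2)=0,\qquad(\partial-ik)(u_1-u_2)=\gamma .$$
So the glued function $u$ has a jump of size $|\gamma|/2k$ across $A$, and its derivative has a jump of size $|\gamma|/2$.

On each grid line crossing $A$ we construct a piecewise polynomial $\chi$ with the same jumps. We require it to vanish at the interior nodes, to be $C^1$ at the other mesh points, and to have zero impedance data at the ends. To do so, create the jump in value on one element adjacent to $A$, and correct the derivatives using Lemma 2.3. Since $k\le\mu$, the one-sided values of $\chi$ at the mesh points have $\ell^2$ norm at most $C|\gamma|/k$. Set $\chi=0$ on the other grid lines.

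Then $u-\chi$ is a grid function on $B$, and $\|\mathcal P_h(u-\chi)\|\le C\mu^{3/2}k^{-1}\|\gamma\|$. By (2.4),
$$\|\mathcal Nu\|\le CM\mu^{3/2}k^{-2}\|\gamma\|.$$
By Lemma 2.3, the impedance data on $A$ of $u-\chi$ and of $\chi$ have norms at most $C\mu^{3/2}\|\mathcal Nu\|$ and $C\mu k^{-1}\|\gamma\|$. Therefore $\|f_2\|\le CM\mu^3k^{-2}\|\gamma\|$. This proves invertibility, and rescaling gives the stated bound. ∎

## 3. Bounds for multidomain Chebyshev collocation

We first work on the element $[-1,1]$. Let $\mathbb P_p$ denote the polynomials of degree at most $p$, and let $U(\cos\theta)=\sin p\theta/\sin\theta$. The zeros of $U$ are the interior nodes. For a vector $v$ of values at these nodes, put
$$\mathcal Iv=\sum_jv_jl_j,\qquad|v|_\gamma^2=\frac\pi p\sum_j\sin^\gamma\theta_j\,|v_j|^2 .$$
We use the Gauss rule
$$\frac\pi p\sum_j\sin^2\theta_j\,q(x_j)=\int_{-1}^1q\sqrt{1-x^2}\,dx-c_p\,q_{2p-2},\qquad q\in\mathbb P_{2p-2},\tag{3.1}$$
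where $c_p>0$ and $q_{2p-2}$ is the coefficient of $x^{2p-2}$ in $q$.

### 3.1. Quadrature and interpolation

Discrete orthogonality of sines gives
$$l_j(\cos\theta)\sin\theta=\frac2p\sin\theta_j\sum_{m=1}^{p-1}\sin m\theta_j\sin m\theta .\tag{3.2}$$
Integrating and summing by parts, with $n=\lfloor p/2\rfloor$, we get
$$\omega_j=\frac4p\Big(\sum_{1\le m<n}\frac{2\sin^2m\theta_j}{4m^2-1}+\frac{\sin^2n\theta_j}{2n-1}\Big).$$
Compare this with $\sin\theta=\frac8\pi\sum_{m\ge1}\sin^2m\theta/(4m^2-1)$. For a lower bound when $\theta_j\le\pi/2$, keep the terms with $m\theta_j\le\pi/2$. By symmetry, for all $j$,
$$\Big|\omega_j-\frac\pi p\sin\theta_j\Big|\le\frac C{p^2},\qquad\omega_j\asymp\frac{\sin\theta_j}p .\tag{3.3}$$
Thus $\|v\|\asymp|v|_1$. Summing (3.3) shows that every point of the $j$th cell is within $C/p$ of $x_j$. Consequently, for $\phi\in H^1$,
$$\|E\phi-\phi\|\le\|\mathcal N\phi-\phi\|\le Cp^{-1}\|\phi'\|.\tag{3.4}$$

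We also have
$$|\chi|_1\le C\|\chi\|,\qquad|\chi'|_3\le Cp\|\chi\|\qquad(\chi\in\mathbb P_p).\tag{3.5}$$
To see this, apply $|J||\phi(x_j)|^2\le2\int_J|\phi|^2+2|J|^2\int_J|\phi'|^2$ to $\phi=\chi,\chi'$ on the intervals $J=\{\cos\theta:|\theta-\theta_j|\le\pi/2p\}$. Then use $\int(1-x^2)^i|\chi^{(i)}|^2\le Cp^{2i}\|\chi\|^2$ for $i=1,2$, which follows from the Legendre expansion.

**Lemma 3.1.** *For every nodal vector $v$ and $\phi\in H^1(-1,1)$,*
$$\Big|\int(\mathcal Iv-v)\phi\Big|\le Cp^{-1}\|v\|\|\phi'\|.$$

*Proof.* By (3.4), it suffices to bound $\int(\mathcal Iv)\phi-\sum\omega_jv_j\phi(x_j)$. This vanishes for constant $\phi$. For $\phi=x$ it equals $\int(x\mathcal Iv-\mathcal I(xv))=b\int U$. Here $2b$ is the top coefficient of $\mathcal Iv$ in Chebyshev polynomials of the second kind. Thus $|b|\le C|v|_2$ by (3.1), while $|\int U|\le2/p$.

We may therefore assume $\phi(\pm1)=0$. Let $\psi(\theta)=\phi(\cos\theta)$, so that $\|\psi'\|_{L^2(0,\pi)}\le\|\phi'\|$. Let $\psi_p$ be its sine series truncated to the modes $m<p$. By (3.2),
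$$\int(\mathcal Iv)\phi=\frac\pi p\sum_jv_j\sin\theta_j\,\psi_p(\theta_j).$$
We can replace $\psi_p$ by $\psi$, because
$$\frac\pi p\sum_j|(\psi-\psi_p)(\theta_j)|^2\le C\|\psi-\psi_p\|^2+Cp^{-2}\|\psi'-\psi_p'\|^2\le Cp^{-2}\|\phi'\|^2 .$$
We can then replace $\frac\pi p\sin\theta_j$ by $\omega_j$, using (3.3) and $|\phi(x_j)|\le C\sin\theta_j\|\phi'\|$. ∎

*Proof of Lemma 2.3.* On $[-1,1]$, write $u$ as the sum of a polynomial $u^0$ vanishing at $\pm1$ and a combination of $U/p$ and $xU/p$. The Lagrange formula gives $(u^0)'(1)=\sum_j2(-1)^ju(x_j)/(1-x_j)$. By Cauchy–Schwarz and symmetry,
$$|(u^0)'(\pm1)|\le Cp^3\|\mathcal Nu\|.\tag{3.6}$$
The polynomials $U/p$ and $xU/p$ have opposite parities. At $x=1$ both equal $1$, and their derivatives are $(p^2-1)/3$ and $(p^2+2)/3$. Since $|U'(x_j)|=p/\sin^2\theta_j$ and $U''(x_j)=3x_jU'(x_j)/\sin^2\theta_j$,
$$\|\mathcal N(U/p)''\|+\|\mathcal N(xU/p)''\|\le Cp^3.\tag{3.7}$$
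Rescale and sum over the elements. ∎

*Proof of Lemma 2.4.* On each grid line, let $\chi$ interpolate $v$ at the $p+1$ nodes of every element. By Rolle's theorem, on each element,
$$|(v-\chi)^{(i)}|\le\frac{Ch^{p+1-i}}{(p+1-i)!}\sup|v^{(p+1)}|,\qquad i=1,2.$$
Let $\mathsf r$ be the vector of jumps of $\chi'$, together with the errors in the impedance data at the two ends. By Lemma 2.3, we can remove $\mathsf r$ by adding a continuous $\chi_1$ with $\mathcal N\chi_1=0$. Its values at the mesh points are bounded by $C\mu^{-1}|\mathsf r|$, and $\|\mathcal N\chi_1''\|\le C\mu^{1/2}|\mathsf r|$.

The functions $\chi+\chi_1$ define a grid function $v_h$ with the same interior nodal values and impedance data as $v$. Sum over the grid lines, using $\mu^{1/2}h^{-1/2}=p/h$ and $\Lambda^2\sigma^{-1/2}\le C\mu^{3/2}$. The left side in the lemma is then at most $Ch^{p-1}[v]/(p-1)!\le(C\delta)^{p-1}[v]$. ∎

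### 3.2. The problem on one element

In this subsection $\operatorname{Re}z>0$, $s=|z|^{1/2}\ge c_1p$ and $\lambda=\min(s,p^2)$. Constants may depend on the fixed number $c_1>0$. We consider
$$u\in\mathbb P_p,\qquad\mathcal N(-u''+zu)=f.\tag{3.8}$$

**Lemma 3.2.** *Problem (3.8) has a unique solution with prescribed values $u(\pm1)$.*

*(a) If $u(\pm1)=0$, then $\|\mathcal Nu\|\le C|z|^{-1}\|f\|$ and $|u'(\pm1)|\le C\lambda^{3/2}|z|^{-1}\|f\|$.*

*(b) If $f=0$, then $\|\mathcal Nu\|\le C\lambda^{3/2}|z|^{-1}(|u(1)|+|u(-1)|)$.*

*Proof.* (a) We prove energy estimates with two different weights and interpolate between them. The case $\gamma=0$ below is classical [CHQZ]. For $\gamma=0,2$ let $\mathsf w=(1-x^2)^{(\gamma-1)/2}$. By (3.1),
$$a_\gamma:=-\frac\pi p\sum_j\sin^\gamma\theta_j\,(u''\bar u)(x_j)=\int|u'|^2\mathsf w+\int u'\bar u\,\mathsf w'+e_\gamma .$$
Here $e_0=0$, and $e_2\ge0$ because the coefficient of $x^{2p-2}$ in $u''\bar u$ is nonnegative.

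The real part of the second integral is $-\frac12\int|u|^2\mathsf w''$. For $\gamma=2$ we have $\mathsf w''=-(1-x^2)^{-3/2}$. For $\gamma=0$ we have $\mathsf w''=(1+2x^2)(1-x^2)^{-5/2}$, and expanding $\int|u'+xu/(1-x^2)|^2\mathsf w\ge0$ gives
$$\int|u|^2(1+x^2)(1-x^2)^{-5/2}\le\int|u'|^2\mathsf w .$$
In both cases it follows that
$$\int|u'|^2\mathsf w+\int|u|^2\frac{(\mathsf w')^2}{\mathsf w}+e_\gamma\le C\operatorname{Re}a_\gamma,$$
and hence that $|a_\gamma|\le C\operatorname{Re}a_\gamma$.

By (3.8), $\big|a_\gamma+z|u|_\gamma^2\big|\le|f|_\gamma|u|_\gamma$. Taking real parts bounds $|a_\gamma|$ by $C|f|_\gamma|u|_\gamma$, and therefore
$$|z||u|_\gamma+s\Big(\int|u'|^2\mathsf w\Big)^{1/2}\le C|f|_\gamma .$$
This proves unique solvability. By the Stein–Weiss theorem, an operator bounded between two pairs of weighted $L^2$ spaces is bounded between the spaces with the geometric mean weights. So the estimate also holds for $\gamma=1$:
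$$|z|\|\mathcal Nu\|+s\|u'\|\le C\|f\|.\tag{3.9}$$

For $s\ge p^2$, the bound on $u'(\pm1)$ follows from (3.6). For $s\le p^2$, normalize $\|f\|=1$; we must show $|u'(1)|\le Cs^{-1/2}$. By (3.9), there is $\vartheta\le\min(1,s^{-1/2})$ with $|u'(\cos\vartheta)|\le Cs^{-1/2}$. Since $u''\in\mathbb P_{p-2}$,
$$u'(1)-u'(\cos\vartheta)=\sum_ju''(x_j)\int_{\cos\vartheta}^1l_j .$$
The equation gives $|u''|_1\le C$, and (3.5) and (3.9) give $|u''|_3\le Cp/s$. Hence $|u''|_2\le C(p/s)^{1/2}$.

By (3.2) and the uniform boundedness of the partial sums of $\sum\sin(m\theta)/m$, each integral is at most $C\sin\theta_j/p$ in modulus. So the terms with $\theta_j<2\vartheta$ contribute at most $C\vartheta|u''|_1\le Cs^{-1/2}$.

For $\theta_j\ge2\vartheta$, write $l_j=U/(U'(x_j)(x-x_j))$. The function $U$ has a primitive bounded by $1/p$. On the interval of integration, $1/(x-x_j)$ is monotone and at most $C\theta_j^{-2}$. Integration by parts bounds the integral by $Cp^{-2}$. These terms thus contribute at most
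$$Cp^{-2}\sum_j|u''(x_j)|\le Cp^{-1/2}|u''|_2\le Cs^{-1/2}.$$
The endpoint $-1$ is symmetric.

(b) We may assume that $u$ is even or odd and $u(1)=1$. If $\chi\in\mathbb P_p$ has the same boundary values, then (a) applied to $u-\chi$ gives
$$\|\mathcal Nu\|\le C\|\mathcal N\chi\|+C|z|^{-1}\|\mathcal N\chi''\| .$$
For $s\ge p^2$, take $\chi=U/p$ or $xU/p$ and use (3.7).

For $s\le p^2$, choose an integer $1\le n\le p$ with $n\asymp s^{1/2}$. Let $\chi$ be the multiple of $\sum(2i+1)P_i$ with $\chi(1)=1$, where $P_i$ runs over the Legendre polynomials of degree $i\le n$ and of the required parity. Then $\|\chi\|\le C/n$. The $L^2$ Markov inequality $\|q'\|\le Cn^2\|q\|$ on $\mathbb P_n$ gives $\|\chi''\|\le Cn^3$. By (3.5), $\|\mathcal Nu\|\le Cs^{-1/2}$. ∎

The solutions of (3.8) with $f=0$ are spanned by $\sum_jz^{-j}q^{(2j)}$ with $q=U$ and $q=xU$. They have opposite parities. Let $m(z)$ and $\tilde m(z)$ be the respective values of $u'(1)/u(1)$. These are the eigenvalues of the discrete Dirichlet-to-Neumann map of the element. The next lemma prevents them from cancelling when elements are joined.

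**Lemma 3.3.** *We have $|m(z)|\asymp|\tilde m(z)|\asymp\lambda$ and $|\arg(\tilde m(z)/m(z))|\le\pi-c$.*

The first step of the proof is known. It uses the weight of Gottlieb [Go], and the link with stable polynomials goes back to Gottlieb and Lustman [GL]; see also [CCW].

*Proof.* **Step 1: zeros and poles.** Let $b_j=U^{(j)}(1)$. The differential equation for $U$ gives
$$\varrho_j:=\frac{b_{j+1}}{b_j}=\frac{p^2-(j+1)^2}{2j+3},\qquad0\le j\le p-2 .\tag{3.10}$$
We claim that all zeros of $\sum b_jt^j$ satisfy $\operatorname{Re}t<0$. Otherwise there is a zero $1/\zeta$ with $\operatorname{Re}\zeta\ge0$. Then $y=\sum\zeta^{-j}U^{(j)}$ satisfies $\zeta y-y'=\zeta U$ and $y(1)=0$. The polynomial $y/(1-x)\in\mathbb P_{p-2}$ is orthogonal to $U$ for the weight $\sqrt{1-x^2}$. With $\varpi=\sqrt{(1+x)/(1-x)}$, this gives
$$0=\operatorname{Re}\int(\zeta y-y')\bar y\,\varpi=\operatorname{Re}\zeta\int|y|^2\varpi+\frac12\int|y|^2\varpi' ,$$
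which is impossible because $\varpi'>0$.

Put $Z_0=\sum b_{2j}z^{-j}$ and $Z_1=\sum b_{2j+1}z^{-j}$, so that $m=Z_1/Z_0$. By the Hermite–Biehler theorem, the even and odd parts of a real polynomial with zeros in $\operatorname{Re}t<0$ have simple, purely imaginary, interlacing zeros. Thus
$$Z_0=b_0\prod(1+\alpha_i/z),\qquad Z_1=b_1\prod(1+\beta_i/z),\qquad\alpha_1>\beta_1>\alpha_2>\dots>0 .$$
Call a nonzero function *Stieltjes* if it is a finite sum $c'+\sum c_i'/(z+t_i)$ with all $c',c_i',t_i\ge0$. By interlacing, $1/m$ and $m/z$ are Stieltjes. So are
$$\Sigma_0=\frac{\sum(2j+1)b_{2j}z^{-j}}{Z_0}=1+\sum\frac{2\alpha_i}{z+\alpha_i},\qquad\Sigma_1=\frac{\sum(2j+2)b_{2j+1}z^{-j}}{Z_1}=2+\sum\frac{2\beta_i}{z+\beta_i}.$$
Since $(xU)^{(j)}(1)=b_j+jb_{j-1}$, we obtain
$$\tilde m=m\,\frac{1+\xi_0}{1+\xi_1},\qquad\xi_0=\Sigma_0\cdot\frac1m,\qquad\xi_1=\Sigma_1\cdot\frac mz .\tag{3.11}$$

**Step 2: the positive axis.** Let $z=r^2>0$ and $y_j=b_jr^{-j}$. Write $S_{\rm ev}$ and $S_{\rm od}$ for the sums of the $y_j$ over even and odd $j$, so that $m/r=S_{\rm od}/S_{\rm ev}$.

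The ratios $\varrho_j$ decrease from $\varrho_0\asymp p^2$ to $1$, and $\varrho_j\le4\varrho_{j+1}$. So for $1\le r\le\varrho_0$, every $y_j$ is at most four times one of its neighbors, and $S_{\rm od}\asymp S_{\rm ev}$. On the positive axis $m$ increases to $\varrho_0$ and $m/z$ decreases. It follows that
$$m(r^2)\asymp\min(r,p^2)\qquad(r\ge c_1).\tag{3.12}$$
By (3.10), $(2j+3)y_{j+1}\le p^2y_j/r$. Summing over odd and over even $j$ gives
$$\Sigma_0(r^2)\le1+p^2m(r^2)/r^2,\qquad\Sigma_1(r^2)\le p^2/m(r^2).\tag{3.13}$$
In particular, $\xi_0(r^2)+\xi_1(r^2)\le C$ for $r\ge c_1p$.

**Step 3: the half plane.** By conjugation we may assume $\operatorname{Im}z\ge0$. A Stieltjes function $\varsigma$ then has argument in $[-\pi/2,0]$, and $|\varsigma(z)|\asymp\varsigma(|z|)$. For $R>1$ it also satisfies
$$\operatorname{Re}\varsigma(z)\ge\frac{R\,\varsigma(R|z|)-\varsigma(|z|)}{R-1}.\tag{3.14}$$
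Indeed, for $\varsigma=1/(z+t)$ the left side is at least $t/(|z|+t)^2$ and the right side is at most this. Hence $|m(z)|\asymp\lambda$ and $|\xi_0|+|\xi_1|\le C$.

Fix $R$ large. By (3.12) and (3.14), $\operatorname{Re}(1/m)\ge c|1/m|$. Similarly, $\operatorname{Re}(m/z)\ge c|m/z|$ when $\sqrt R\,s\le p^2$. When $\sqrt R\,s>p^2$, (3.13) gives $|\Sigma_1|\le C$, while $\operatorname{Re}\Sigma_1\ge2$.

In every case, each of $\xi_0,\xi_1$ is a product of two factors with arguments in $[-\pi/2,0]$, one of which is bounded away from $-\pi/2$. So $\xi_0$ and $\xi_1$ lie in the sector $-\pi+c\le\arg\xi\le0$. The numbers $1+\xi_0$ and $1+\xi_1$ lie in the same sector and have modulus comparable to $1$. The lemma follows from (3.11). ∎

### 3.3. Proof of Proposition 2.2

Let $I$ be an interval of length in $[1/a,1]$, divided into elements of length $h$. By Lemma 2.3, a $C^1$ piecewise polynomial $u$ is determined by $v=\mathcal Nu$ and its two outward derivatives $g\in\mathbb C^2$. We can therefore define operators by
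$$-\mathcal Nu''=L_hv-\mathsf J_hg,\qquad u|_{\partial I}=\mathsf T_hv+\mathsf D_hg,$$
and $\|\mathsf D_h\|\le C/\mu$. Let $L$ be $-d^2/dx^2$ with Neumann conditions on $I$, let $\mathsf T$ be the trace, and let $\mathsf J=\mathsf T^*$.

**Lemma 3.4.** *Let $\operatorname{Re}z>0$, $s=|z|^{1/2}$ and $\kappa=(1+s)^{1/2}$. Then $L_h+z$ is invertible, and*
$$\|(L_h+z)^{-1}\|\le\frac C{|z|},\qquad\|\mathsf T_h(L_h+z)^{-1}\|+\|(L_h+z)^{-1}\mathsf J_h\|\le\frac{C\kappa}{|z|}.$$
*The same bounds hold for $L,\mathsf T,\mathsf J$. Each discrete operator, preceded by $E$ where it acts on $L^2(I)$, differs from its exact counterpart by at most $\min(1,\delta s)$ times the corresponding bound.*

*Proof.* For $f\in L^2(I)$, let $u$ solve $\mathcal N(-u''+zu)=Ef$ with Neumann data $g$. Let $\tilde u$ be the exact solution with data $f,g$. Put $\|\phi\|_z^2=\|\phi'\|^2+|z|\|\phi\|^2$. The form $\int\phi'\bar\psi'+z\phi\bar\psi$ is coercive in modulus for this norm, and $|\phi|_{\partial I}\le C\kappa s^{-1}\|\phi\|_z$. Hence
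$$\|\tilde u\|_z\le Cs^{-1}(\|f\|+\kappa|g|),$$
which gives the bounds for $L$. As the discrete system is square, it suffices to prove a priori bounds for $u$.

**Case 1: $\delta s$ small.** On each element, $u''=\mathcal I(z\mathcal Nu-Ef)$. So for $\phi\in H^1(I)$,
$$\int(u-\tilde u)'\bar\phi'+z(u-\tilde u)\bar\phi=-\int\big[(\mathcal I-1)(z\mathcal Nu-Ef)+z(\mathcal Nu-u)+(f-Ef)\big]\bar\phi .$$
By Lemma 3.1 and (3.4), rescaled, the right side is at most $C\delta(s\|u\|_z+\|f\|)\|\phi\|_z$ in modulus. If $\delta s$ is below a small constant $2c_1$, we may absorb a term and obtain
$$\|u-\tilde u\|_z\le C\delta(\|f\|+\kappa|g|).$$
Together with (3.4) and the trace bound, this proves all the assertions.

**Case 2: $\delta s\ge2c_1$.** Lemmas 3.2 and 3.3 apply on each element after rescaling, now with $\lambda=\min(s,\mu)$. Write $u$ as the sum of the elementwise solutions with zero boundary values and a homogeneous solution with values $\mathsf u$ at the mesh points. The $C^1$ and boundary conditions become $\mathsf M\mathsf u=\mathsf r$, and Lemma 3.2(a) gives
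$$|\mathsf r|\le|g|+C\lambda^{3/2}|z|^{-1}\|f\|.$$
If $\mathsf u_\pm$ are the two endpoint values on an element, then
$$\langle\mathsf M\mathsf u,\mathsf u\rangle=\frac{m_{\rm ev}}2\sum|\mathsf u_++\mathsf u_-|^2+\frac{m_{\rm od}}2\sum|\mathsf u_+-\mathsf u_-|^2 .$$
Here the sums are over elements, and $m_{\rm ev},m_{\rm od}$ are the rescaled $m,\tilde m$ in some order. By Lemma 3.3, this expression has modulus at least $c\lambda|\mathsf u|^2$. Using Lemma 3.2(b), we find
$$|\mathsf u|\le C\lambda^{-1}|g|+C\lambda^{1/2}|z|^{-1}\|f\|,\qquad\|\mathcal Nu\|\le C|z|^{-1}\big(\|f\|+\lambda^{3/2}|\mathsf u|\big).$$
Since $\lambda\le s$, the bounds follow. The error estimates follow from the triangle inequality. ∎

We pass to $d$ dimensions using the semigroup
$$e^{-tL_h}=\frac1{2\pi it}\int_{\operatorname{Re}z=1/t}e^{zt}(L_h+z)^{-2}\,dz .$$
Consider the four operators
$$e^{-tL_h}E,\qquad\mathsf T_he^{-tL_h}E,\qquad e^{-tL_h}\mathsf J_h,\qquad\mathsf T_he^{-tL_h}\mathsf J_h,$$
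and let $n\in\{0,1,2\}$ be the number of factors $\mathsf T_h,\mathsf J_h$. Each has norm at most $C(1+t^{-1/4})^n$, as does its exact counterpart, and the two differ by at most
$$C\delta^{1/2}t^{-1/4}(1+t^{-1/4})^n.\tag{3.15}$$
For $n\le1$, insert Lemma 3.4 in the integral, using $\min(1,\delta s)\le(\delta s)^{1/2}$. For $n=2$, write the operator as $(\mathsf T_he^{-tL_h/2})(e^{-tL_h/2}\mathsf J_h)$.

The step functions on $B$ form the tensor product of the one-dimensional spaces. Let a superscript $j$ denote action in the $j$th variable, and let $g_j$ be the data on the two faces normal to it. The discrete coercive problem is
$$\Big(\Lambda^2+\sum_jL_h^{(j)}\Big)v=f+\sum_j\mathsf J_h^{(j)}g_j ,$$
and the boundary values of its solution are $\mathsf T_h^{(j)}v+\mathsf D_h^{(j)}g_j$. The operator on the left has inverse
$$\int_0^\infty e^{-\Lambda^2t}\bigotimes_je^{-tL_h^{(j)}}\,dt .$$

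Apart from the terms $\sigma^{-1}\mathsf D_h^{(j)}$, each block of $\mathcal G_hE$ is thus $\sigma^{-n/2}$ times the integral against $e^{-\Lambda^2t}$ of a tensor product of the four operators above. The total number of boundary factors is $n\le2$. The blocks of $\mathcal G$ have the same form with the exact operators. Norms multiply under tensor products, so we may replace one factor at a time and use (3.15). Since $\sigma\ge\max(1,\Lambda)$,
$$\sigma^{-n/2}\int_0^\infty e^{-\Lambda^2t}\,t^{-b}(1+t^{-1/4})^n\,dt\le C\Lambda^{2b-2},\qquad b=0,\tfrac14 .$$
Finally, $\sigma^{-1}\|\mathsf D_h\|\le C\delta/\sigma\le C\Lambda\delta\,\Lambda^{-2}$. This proves Proposition 2.2. ∎

## 4. Frequency splitting for the impedance problem

In this section we prove Proposition 2.5. Splittings of this kind were introduced in [MS], and we follow [LSW] in applying a Fourier cutoff to the solution itself. We need to gain only one power of $k$, which is why a Lipschitz potential suffices. The faces and corners are handled by the classical reflection formula for the Robin condition.

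Let $k\ge1$, $B=\prod(0,\ell_j)$ and $t_j(x)=\operatorname{dist}(x_j,[0,\ell_j])$. Put
$$\rho=\prod_j(1+kt_j)^{-3},\qquad\|u\|_\rho=\|\rho u\|_{L^2(\mathbb R^d)}.$$
Since $\rho(x)\le(1+k|x-y|)^{3d}\rho(y)$, convolution with $\psi_K=K^d\psi(K\,\cdot)$ has norm at most $\int|\psi|(1+|x|)^{3d}$ for $\|\cdot\|_\rho$, whenever $K\ge k$.

### 4.1. Splitting in free space

Suppose that $\tilde u\in H^2(\mathbb R^d)$ satisfies
$$k\|\tilde u\|_\rho+\|P\tilde u\|_\rho\le CN.\tag{4.1}$$
Let $\varphi$ be a radial Schwartz function with $\hat\varphi=1$ for $|\xi|\le1$ and $\hat\varphi=0$ for $|\xi|\ge2$. For $K=K_0k$, with $K_0\ge1$ chosen below, set
$$v=\varphi_K*\tilde u,\qquad\tilde w=\tilde u-v,\qquad\Theta=k^d(1+k|\cdot|)^{-4d-1}*\big(k|\tilde u|+|P\tilde u|\big).$$
Then $\|\Theta\|_\rho\le CN$ and $\Theta(x)\le(1+k|x-y|)^{4d+1}\Theta(y)$. In particular, $\|\Theta\|_{L^2(\partial B)}\le Ck^{1/2}N$.

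The compact support of $\hat\varphi$ gives $|\partial^\alpha\varphi(x)|\le C3^{|\alpha|}(1+|x|)^{-4d-2}$ for all $\alpha$. Also
$$Pv(x)=\int\varphi_K(x-y)\Big(P\tilde u(y)+k^2\big(V(y)-V(x)\big)\tilde u(y)\Big)dy .$$
As $V$ is Lipschitz, we obtain
$$|\partial^\alpha v|\le C(Ck)^{|\alpha|}k^{-1}\Theta,\qquad|Pv|+k^{-1}|\nabla Pv|\le C\Theta.\tag{4.2}$$
On a leaf, $\Theta$ varies by a factor at most $(1+Ckh)^{4d+1}\le C^p$, since $kh\le p$. On the ball of radius $C\delta$ about a node it varies by a bounded factor. Hence
$$[v]\le(Ck)^pN,\qquad\|\mathcal N\mathbf v-\mathbf v\|\le C\delta N,\qquad\|\mathcal NPv-Pv\|_{L^2(B)}\le Ck\delta N.\tag{4.3}$$

The Fourier transform of $\tilde w$ vanishes for $|\xi|<K$. So $\tilde w=K^{-2}\psi_K*(-\Delta\tilde w)$, where $\hat\psi=(1-\hat\varphi(2\xi))|\xi|^{-2}$. Both $\psi$ and $\nabla\psi$ are integrable against every polynomial weight. Since $-\Delta\tilde w=k^2V\tilde w+P\tilde u-Pv$,
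$$K^2\|\tilde w\|_\rho+K\|\nabla\tilde w\|_\rho\le C_d\big(V_0k^2\|\tilde w\|_\rho+\|P\tilde u\|_\rho+\|Pv\|_\rho\big),$$
where $C_d$ depends only on $d$. Taking $K_0^2\ge2C_dV_0$, we conclude that
$$k^2\|\tilde w\|_\rho+k\|\nabla\tilde w\|_\rho\le CN,\tag{4.4}$$
and hence, by (2.1), that $\Lambda^2\|\tilde{\mathbf w}\|\le CN$.

### 4.2. Proof of Proposition 2.5(i)

Write $u=u_0+u_1$ as in Lemma 2.1. For a function $y$ on $(0,\ell_j)$, define its extension to the left by
$$\mathcal E_jy(-t)=y(t)-2ik\int_0^te^{-ik(t-r)}y(r)\,dr,\qquad0<t<\ell_j,$$
and symmetrically to the right. Differentiation shows that $(\partial-ik)\mathcal E_jy$ is odd about $0$, and likewise $(\partial+ik)\mathcal E_jy$ about $\ell_j$. If $y\in H^2$ has zero impedance data, differentiating twice shows that $\mathcal E_jy\in H^2(-\ell_j,2\ell_j)$ and $(\mathcal E_jy)''=\mathcal E_j(y'')$. Thus $\mathcal E=\mathcal E_1\cdots\mathcal E_d$ satisfies $\Delta\mathcal Eu_1=\mathcal E\Delta u_1$.

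Let $|\mathcal E|$ be obtained by replacing each integral kernel by its modulus, and put $\rho_2=\prod(1+kt_j)^{-2}$. The weighted integral term in $\mathcal E_j$ has squared Hilbert–Schmidt norm at most $C\int_0^\infty k^2t(1+kt)^{-4}dt\le C$. Using also the oddness, we get
$$\big\|\rho_2|\mathcal E||y|\big\|\le C\|y\|,\qquad\|\rho_2\nabla\mathcal Eu_1\|\le C(\|\nabla u_1\|+k\|u_1\|).$$

Let $\beta=\prod\beta_j(x_j)$, where $\beta_j\in C_c^\infty(-\ell_j,2\ell_j)$ equals $1$ on $[-\ell_j/2,3\ell_j/2]$. Set $\tilde u=\beta\mathcal Eu_1$. Then
$$P\tilde u=\beta\mathcal EPu_1+k^2\beta\big(\mathcal E(Vu_1)-V\mathcal Eu_1\big)-[\Delta,\beta]\mathcal Eu_1 .$$
Let $|t|$ be the length of $(t_1,\dots,t_d)$. The value of $\mathcal Ey$ at $x$ involves only points within $2|t|$ of $x$. So the middle term is bounded pointwise by $Ck^2|t|\,|\mathcal E||u_1|$. Since $k|t|\rho\le C\rho_2$, its $\rho$-norm is at most $Ck\|u_1\|$. Lemma 2.1 now gives (4.1).

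Take $v$ from Section 4.1, and let $w=u_0+\tilde w$. It remains to bound $g_v=(\partial_\nu+ik)v$. On the face $x_1=0$,
$$g_v=-\varphi_K*(\partial_1-ik)\tilde u .$$
The function $(\partial_1-ik)\tilde u$ is odd in $x_1$ for $|x_1|<\ell_1/2$, so this slab contributes nothing. Its $L^2$ norm is at most $Ck^{2d}N$. Outside the ball of radius $\ell_1/2$, the $L^2$ norms of $\varphi_K$ and $\nabla\varphi_K$ decay faster than any power of $k$. Hence $g_v$ and its tangential gradient are bounded pointwise by $CN/k$, and the same holds on every face.

With (4.2) and (4.3), this gives $\|\mathcal Pv\|\le CN$ and $\|\mathcal N\mathcal Pv-\mathcal Pv\|\le Ck\delta N$. Finally, $\mathcal Pw=F-\mathcal Pv$, and the bound on $\mathbf w$ follows from Lemma 2.1 and (4.4). ∎

### 4.3. Proof of Proposition 2.5(ii)

Let $\tilde u=\beta u$, where $\beta\in C_c^\infty(\Omega')$ equals $1$ within distance $1/2$ of $\Omega$. Caccioppoli's inequality gives (4.1). Take $v$ and $w=\tilde w$ from Section 4.1. Near $\overline\Omega$ we have $Pw=-Pv$, so (4.2) and (4.3) bound the first component of $\mathcal Pw$ and its sampling error.

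For the second component, let $x\in\partial\Omega$ and put
$$\Theta_1(x)=\Theta(x)+k^2\Big(k^d\int_{|y-x|<1/4k}|w|^2\Big)^{1/2}.$$
By Fubini's theorem and (4.4), $\|\Theta_1\|_{L^2(\partial\Omega)}\le Ck^{1/2}N$. Apply the interior $C^{1,1/2}$ estimate to $Pw=-Pv$, rescaled by $k$. With $g_w=(\partial_\nu+ik)w$, it gives
$$|g_w(x)|+\frac{|g_w(x)-g_w(x')|}{(k|x-x'|)^{1/2}}\le\frac Ck\,\Theta_1(x)$$
for $x'$ on the same face with $|x-x'|\le1/8k$. Taking $x'$ to be the node of the cell containing $x$, we obtain
$$\sigma^{1/2}\|g_w\|\le CN,\qquad\sigma^{1/2}\|\mathcal Ng_w-g_w\|\le C(k\delta)^{1/2}N .\qquad∎$$

## 5. Remarks

**Remark 5.1** (the choice of norm). Under the conditions of Corollary 1.4, a leaf may contain an unbounded number of wavelengths. Comparing a Chebyshev-weighted norm with the norm in (1.2) would then cost a power of $kh$. The interpolation between two weights in Lemma 3.2 avoids this loss, and leads to a resolution condition on $kh/p$.

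**Remark 5.2** (trapping). For every real Lipschitz $V$, every $k$ and every fixed tree, $M$ is finite and $\eta\to0$ as $p\to\infty$. So the method is solvable for all large $p$ and converges, with no geometric assumption. When $M$ grows with $k$, however, our condition requires a growing number of points per wavelength.

**Remark 5.3** (boundary data). The proof of Theorem 1.3(a) also bounds the boundary values. For $k\ge1$, the exact and discrete ItI maps of $\Omega$ therefore satisfy $\|R_hE-ER\|\le CM^2k\eta$. This is convergence in operator norm at each frequency, but it is not uniform in $k$. Likewise, we do not claim that the factor $k^{1/2}$ multiplying $\|g\|$, or the bound in Theorem 1.2, is sharp. Theorem 1.3(b) has no such loss.

**Remark 5.4** (other variants). The proof uses the tensor product structure of the corner-free scheme on equal leaves. It does not cover adaptive meshes, or the original leaf discretization of [GBM], which retains the corners. We have not computed the constants, and all statements are in exact arithmetic.
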